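\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\HC}{\mathcal H_n}
\newcommand{\ee}{\mathsf e}
\newcommand{\hh}{\mathsf h}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{An elementary approach to spin Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
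We give a short proof of the theorem of Wan and Wang on spin Kostka
polynomials. The two positivity theorems on which the earlier proofs
rest are replaced by a leading term computation for one family of
determinants and an induction on alternants. The same determinants
yield both interpretations of these polynomials in representation
theory.
\end{abstract}

\keywords{Kostka polynomials, Schur $Q$-functions, Hall-Littlewood
functions, Brylinski-Kostant filtration}

\maketitle

\section{Introduction}

\subsection{}

The Kostka polynomials $K_{\la\mu}(t)$ express Schur functions in
terms of Hall-Littlewood functions. Their coefficients are
non-negative by a theorem of Lascoux and Sch\"utzenberger \cite{LS}.
They record the graded multiplicities in the cohomology of Springer
fibers (see Garsia and Procesi \cite{GP}), and also the jumps of the
Brylinski-Kostant filtration \cite{Br}. Wan and Wang \cite{WW2} found
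a parallel theory in which Schur $Q$-functions take the place of Schur
functions. They deduced its main properties from the results just
mentioned, together with the Schur positivity of the $Q$-functions
(see Stembridge \cite{St}).

The purpose of this paper is to prove the theorems of Wan and Wang
without assuming any of these results.

\subsection{}

Let $\mc P_n$ and $\mc{SP}_n$ be the sets of partitions and of strict
partitions of $n$, ordered by dominance. Write $\ell(\la)$ for the
length of $\la$, $\la'$ for its conjugate, and
$n(\la)=\sum_i(i-1)\la_i$. For $\xi\in\mc{SP}_n$, the \emph{spin Kostka
polynomials} are defined by
$$
Q_\xi(x)=\sum_{\mu\in\mc P_n}K^-_{\xi\mu}(t)P_\mu(x;t).
$$
Let $\xi^*=\{(i,j)\mid 1\le i\le \ell(\xi),\ i\le j<i+\xi_i\}$ be the
shifted diagram, with contents $c_{ij}=j-i$ and shifted hook lengths
$h^*_{ij}$. Let $K^-_{\xi\mu}$ count the marked shifted tableaux of
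shape $\xi$ and weight $\mu$. The main theorem of \cite{WW2} reads as
follows.

\begin{thma}
Let $\xi\in\mc{SP}_n$ and $\mu\in\mc P_n$.
\begin{enumerate}
\item $K^-_{\xi\mu}(t)=0$ unless $\xi\ge\mu$, and
$K^-_{\xi\xi}(t)=2^{\ell(\xi)}$.
\item If $\xi\ge\mu$, then $\deg K^-_{\xi\mu}(t)=n(\mu)-n(\xi)$.
\item $2^{-\ell(\xi)}K^-_{\xi\mu}(t)\in\Z_{\ge0}[t]$.
\item $K^-_{\xi\mu}(1)=K^-_{\xi\mu}$ and
$K^-_{\xi\mu}(-1)=2^{\ell(\xi)}\delta_{\xi\mu}$.
\item $K^-_{(n)\mu}(t)=t^{n(\mu)}\prod_{i=1}^{\ell(\mu)}(1+t^{1-i})$.
\item $\displaystyle K^-_{\xi(1^n)}(t)=t^{n(\xi)}\prod_{k=1}^n(1-t^k)
\prod_{(i,j)\in\xi^*}\frac{1+t^{c_{ij}}}{1-t^{h^*_{ij}}}$.
\end{enumerate}
\end{thma}

\subsection{}

Let $D^\xi$ be the irreducible supermodule indexed by $\xi$ of the
Hecke-Clifford algebra $\HC=\mc C_n\rtimes\C\mf S_n$. Let $\mc B_\mu$
be the variety of complete flags in $\C^n$ stable under a nilpotent
matrix of Jordan type $\mu$, and put
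$$
C^-_{\xi\mu}(t)=\sum_{i\ge0}t^i\dim\Hom_{\HC}
\big(D^\xi,\mc C_n\otimes H^{2i}(\mc B_\mu)\big).
$$
Let $V(\xi)$ be the irreducible module of highest weight $\xi$ of the
queer Lie superalgebra $\mf q(n)$. Let $\ga^-_{\xi\mu}(t)$ be the
polynomial attached to the Brylinski-Kostant filtration of the weight
space $V(\xi)_\mu$, as in \eqref{eq:gamma} below. Finally, let
$\delta(\xi)\in\{0,1\}$ be the parity of $\ell(\xi)$. Our argument also
gives the second theorem of \cite{WW2}.

\begin{thmb}
For $\xi\in\mc{SP}_n$ and $\mu\in\mc P_n$,
\begin{enumerate}
\item $K^-_{\xi\mu}(t)=2^{\frac{\ell(\xi)-\delta(\xi)}2}\,
t^{n(\mu)}C^-_{\xi\mu}(t^{-1})$;
\item $K^-_{\xi\mu}(t)=2^{\frac{\ell(\xi)-\delta(\xi)}2}\,
\ga^-_{\xi\mu}(t)$.
\end{enumerate}
\end{thmb}

\subsection{}

In \cite{WW2}, parts (1)--(3) of Theorem A are derived from the
corresponding properties of $K_{\la\mu}(t)$ and from Schur positivity.
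Part (6) is derived from Springer theory and the spin coinvariant
algebra of \cite{WW1}. Jing and Liu \cite{JL1,JL2} have since obtained
recursions for $K^-_{\xi\mu}(t)$, which recover (1), (5) and (6). They
also give a spin charge formula, which implies (3) and is built on the
charge formula of \cite{LS} and on mixed insertion.

We keep the passage through Schur functions used in \cite{WW2}. The
simplification lies in the two steps that carry the difficulty.

First, the Pieri rule counts certain sequences of sets, which we call
codes. Determinants indexed by codes have independent leading terms.
This bounds the Brylinski-Kostant filtration from below, and setting
$t=1$ shows that the bound is an equality
(Proposition~\ref{prop:filt}). This one argument replaces the theory of
charge, the cohomology vanishing behind Brylinski's theorem, and the
computation of the graded Springer character.

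Second, $Q_\xi$ is a symmetrization of
$\prod_{(i,j)\in\xi^*}(x_i+x_j)$. Expanding these factors in a suitable
order produces no negative terms (Proposition~\ref{prop:schur}). This
replaces shifted insertion and the character theory of $\mf q(n)$ in
the proof of Theorem~A.

Several ingredients have a history. Codes made of singletons index the
monomial basis of Garsia and Procesi \cite{GP}, and general codes
correspond to the basis of Chari and Loktev \cite{CL} (see also Kedem
\cite{Ke}). Playing leading terms against a deformation is the strategy
of Bergeron and Garsia \cite{BG}. Leading terms of block Toeplitz
minors were studied by Sottile and Sturmfels \cite{SS}, and limits of
weight spaces are due to Brylinski \cite{Br}. Lemma~\ref{lem:product}
is known: see Marberg and Scrimshaw \cite{MS}, and compare Hamaker,
Marberg and Pawlowski \cite{HMP}. The induction in Lemma~\ref{lem:alt}
is in the spirit of the recursions for Catalan functions in
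\cite{BMPS}. The specialization \eqref{eq:principal} is due to
Rosengren \cite[Proposition 3.1]{Ro}, who derived it from an identity
of Kawanaka. We prove all of the statements from this list that we use.

\subsection{}

Section~\ref{sec:A} contains the proof of Theorem A. It uses only the
textbook facts listed in Section~\ref{sec:basics}. Theorem B is deduced
in Section~\ref{sec:B}. We work over $\C$ and write
$[n]=\{1,\ldots,n\}$.

\section{Spin Kostka polynomials}\label{sec:A}

\subsection{Basics on symmetric functions}\label{sec:basics}

We follow the notation of Macdonald \cite{Mac}, and denote by $[f]_\mu$
the coefficient of $P_\mu(x;t)$ in a symmetric function $f$. Thus
$K_{\la\mu}(t)=[s_\la]_\mu$ and $K^-_{\xi\mu}(t)=[Q_\xi]_\mu$. The
following facts are in \cite[I, \S\S2--3, \S6; III, \S\S2--3,
\S8]{Mac}.

Each of $s_\la$, $e_{\la'}$ and $P_\la(x;t)$ equals $m_\la$ plus a
combination of the $m_\nu$ with $\nu<\la$. The coefficients lie in
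$\Z$, $\Z$ and $\Z[t]$ respectively. Moreover,
\begin{equation}\label{eq:special}
P_\mu(x;1)=m_\mu,\qquad
Q_\xi=2^{\ell(\xi)}P_\xi(x;-1)=\sum_\mu K^-_{\xi\mu}m_\mu .
\end{equation}
The Pieri rule \cite[III, (3.2)]{Mac} states that
\begin{equation}\label{eq:pieri}
e_rP_\nu(x;t)=\sum_\mu\prod_{c\ge1}
\begin{bmatrix}\mu'_c-\mu'_{c+1}\\ \mu'_c-\nu'_c\end{bmatrix}_t
P_\mu(x;t),
\end{equation}
where $\mu/\nu$ runs over vertical strips of size $r$. The
symmetrization formula which defines $P_\xi(x;-1)$ gives, with
$\eta=(\xi_2,\xi_3,\ldots)$,
\begin{equation}\label{eq:row}
Q_\xi(x_1,\ldots,x_m)=\sum_{k=1}^m2x_k^{\xi_1}
\prod_{j\ne k}\frac{x_k+x_j}{x_k-x_j}\;
Q_\eta(x_1,\ldots,\widehat{x_k},\ldots,x_m).
\end{equation}
The functions $q_r=Q_{(r)}$ satisfy
$\sum_rq_ru^r=\prod_i(1+x_iu)/(1-x_iu)$. After appending a zero to
$\xi$ if $\ell(\xi)$ is odd, we have
\begin{equation}\label{eq:pf}
Q_\xi=\Pf\big(Q_{(\xi_i,\xi_j)}\big),\qquad
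Q_{(r,s)}=q_rq_s+2\sum_{k=1}^s(-1)^kq_{r+k}q_{s-k}.
\end{equation}
The involution $\omega:e_r\mapsto h_r$ fixes every $q_r$, and hence
every $Q_\xi$. For an even number of variables, Schur's Pfaffian
identity is
\begin{equation}\label{eq:schurpf}
\Pf\Big(\frac{y_i-y_j}{y_i+y_j}\Big)=\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}.
\end{equation}
The shifted hook lengths in row $i$ of $\xi^*$ are $1,\ldots,\xi_i$ and
the $\xi_i+\xi_j$, with the $\xi_i-\xi_j$ omitted, where
$i<j\le\ell(\xi)$.

We also use that polynomial $GL_n$-modules of degree $n$ are direct
sums of irreducible modules $L(\la)$, $\la\in\mc P_n$, with
$\ch L(\la)=s_\la$.

\subsection{Codes and determinants}

For a set $I$ of positive integers put $\|I\|=\sum_{s\in I}(s-1)$. If
$I\subseteq[\ell(\mu)]$, let $\mu^I$ be the partition obtained by
subtracting $1$ from each $\mu_s$ with $s\in I$ and sorting.

The indices $s$ with $\mu_s=c$ form an interval of length
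$\mu'_c-\mu'_{c+1}$. Suppose that $I$ meets this interval in $I_c$, and
let $R_c$ consist of the $|I_c|$ largest elements of the interval. Then
$\mu/\mu^I$ consists of the cells $(i,c)$ with $i\in R_c$. Summing
$t^{\|R_c\|-\|I_c\|}$ over all $I_c$ of a given size yields the
Gaussian coefficient in \eqref{eq:pieri}. So the Pieri rule becomes
\begin{equation}\label{eq:pieri2}
[e_rf]_\mu=\sum_{I\subseteq[\ell(\mu)],\ |I|=r}
t^{\,n(\mu)-n(\mu^I)-\|I\|}\,[f]_{\mu^I}.
\end{equation}

Fix $\mu\in\mc P_n$. Consider sequences $\bI=(I_1,\ldots,I_n)$ of
subsets of $[n]$ with $\sum_j|I_j|=n$. The \emph{type} of $\bI$ is
$(|I_1|,\ldots,|I_n|)$, and its \emph{degree} is
$d(\bI)=n(\mu)-\sum_j\|I_j\|$.

\begin{defn}
The sequence $\bI$ is a \emph{code} for $\mu$ if
$I_j\subseteq[\ell(\mu^{j-1})]$ for all $j$, where $\mu^0=\mu$ and
$\mu^j=(\mu^{j-1})^{I_j}$.
\end{defn}

Iterating \eqref{eq:pieri2}, we obtain for $r_1+\cdots+r_n=n$ that
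\begin{equation}\label{eq:codes}
[e_{r_1}\cdots e_{r_n}]_\mu
=\sum_{\text{codes $\bI$ of type $r$}}t^{d(\bI)}.
\end{equation}

Take variables $a_{j,c,d}$ for $j,c\in[n]$ and $0\le d<n$, and put
$a_{j,c,d}=0$ for $d<0$. Define
$$
\Delta_\bI=\det\big(a_{j,c,i-s}\big).
$$
Here the rows are indexed by the $n$ pairs $(j,s)$ with $s\in I_j$, and
the columns by the $n$ cells $(i,c)$ of $\mu$, in any fixed orders.

\begin{lem}\label{lem:indep}
The determinants $\Delta_\bI$, where $\bI$ runs over the codes for
$\mu$, are linearly independent.
\end{lem}

\begin{proof}
Order the \emph{places} $(j,c)\in[n]^2$ by increasing $j$, and for
fixed $j$ by decreasing $c$. For a monomial, record at each place
$(j,c)$ first the number of its factors $a_{j,c,d}$ and then the sum of
their indices $d$. Call the resulting list its multidegree, and compare
multidegrees lexicographically.

For a code $\bI$ put
$$
I_{jc}=\{s\in I_j\mid\mu^{j-1}_s=c\},\qquad
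R_{jc}=\{i\mid(i,c)\in\mu^{j-1}/\mu^j\}.
$$
If $h$ is the height of column $c$ of $\mu^{j-1}$, then $R_{jc}$
consists of the $|I_{jc}|$ largest elements of $[h]$. We claim that the
component of $\Delta_\bI$ of largest multidegree is
\begin{equation}\label{eq:lead}
\pm\prod_{j,c}\det\big(a_{j,c,i-s}\big)_{s\in I_{jc},\ i\in R_{jc}}.
\end{equation}

A nonzero term of $\Delta_\bI$ is a bijection $(j,s)\mapsto(i,c)$ from
pairs to cells with $i\ge s$. Call it \emph{regular} at $(j,c)$ if it
maps $\{j\}\times I_{jc}$ onto $R_{jc}\times\{c\}$. Suppose that it is
regular at all places before $(j,c)$. The cells left in column $c$ are
then those in rows $1,\ldots,h$. Of the pairs $(j,s)$ not yet used,
only those with $s\in I_{jc}$ have $s\le h$. Hence the two entries of
the multidegree at $(j,c)$ are lexicographically at most
$(|I_{jc}|,\|R_{jc}\|-\|I_{jc}\|)$, with equality exactly when the term
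is regular at $(j,c)$. The terms that are regular everywhere add up to
\eqref{eq:lead}, so the claim holds provided that \eqref{eq:lead} is
nonzero.

Write $I_{jc}=\{s_1<\cdots<s_b\}$ and $\kappa_k=h-b+k-s_k$. Then
$\kappa$ is a partition, and the factor of \eqref{eq:lead} at $(j,c)$
is $\det(a_{j,c,\kappa_k-k+l})_{k,l\in[b]}$. Substitute for $a_{j,c,d}$
the complete symmetric function $h_d$, in a separate alphabet for each
place. By the Jacobi-Trudi formula, this factor becomes the Schur
function $s_\kappa$. In particular \eqref{eq:lead} is nonzero.

The multidegree of \eqref{eq:lead} determines all the $|I_{jc}|$, and
hence all the $\mu^j$. The partitions $\kappa$ then determine $\bI$.
Products of Schur functions in separate alphabets are linearly
independent. So the leading components \eqref{eq:lead} of any one
multidegree are linearly independent, and the lemma follows.
\end{proof}

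\subsection{The Brylinski-Kostant filtration}

Let $U=\C^n$ have basis $u_1,\ldots,u_n$, and define
$\ee,\hh\in\mf{gl}(n)$ by $\ee u_i=u_{i-1}$ (with $u_0=0$) and
$\hh u_i=iu_i$. For a polynomial $GL_n$-module $L$ of degree $n$, put
\begin{equation}\label{eq:gamma}
J^k(L)=\{v\in L_\mu\mid\ee^{k+1}v=0\},\qquad
\ga_\mu(L)=\sum_{k\ge0}t^k\dim J^k(L)/J^{k-1}(L).
\end{equation}
Note that $\ee^k$ maps $J^k(L)/J^{k-1}(L)$ isomorphically onto
$\ee^kJ^k(L)$.

\begin{prop}\label{prop:filt}
We have $[\ch L]_\mu=\ga_\mu(L)$. In particular,
$K_{\la\mu}(t)=\ga_\mu(L(\la))\in\Z_{\ge0}[t]$.
\end{prop}

\begin{proof}
Both sides depend linearly on $\ch L$. So it suffices to treat the
modules $L_r=\bigwedge^{r_1}U\otimes\cdots\otimes\bigwedge^{r_n}U$,
whose characters $e_{r_1}\cdots e_{r_n}$ span the symmetric functions
of degree $n$. Their direct sum is $E=\bigwedge^n(U^{\oplus n})$. It
has the basis $u_\bI=u_{I_1}\otimes\cdots\otimes u_{I_n}$, where
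$u_I=\bigwedge_{s\in I}u_s$. Grade $E$ by $\deg u_\bI=d(\bI)$. Then
$E_\mu$ lies in degree $0$, and $\ee$ raises the degree by $1$.

Give the $a_{j,c,d}$ arbitrary complex values. For a matrix $X$ put
$a_{jc}(X)=\sum_da_{j,c,d}X^d$ and
$$
\Omega(X)=\bigwedge_{(i,c)\in\mu}
\big(a_{1c}(X)u_i,\ldots,a_{nc}(X)u_i\big)\in E .
$$
This vector has three properties.
\begin{enumerate}
\item[(a)] $\Omega(\ee)=\sum_\bI\pm\Delta_\bI u_\bI$, by expanding the
wedge product.
\item[(b)] $\Omega(\tau\hh)=\sum_{m\ge0}\tau^mv_m$ is a polynomial in
$\tau$ with all $v_m\in E_\mu$, because $\hh$ is diagonal.
\item[(c)] $\Omega(gXg^{-1})=g\,\Omega(X)$ for upper unitriangular $g$,
because $g^{-1}$ fixes $u_1\wedge\cdots\wedge u_{\mu'_c}$ for each
column $c$.
\end{enumerate}
Since $[\ee,\hh]=\ee$, conjugation by $\exp(\ee/\tau)$ takes $\tau\hh$
to $\ee+\tau\hh$. Therefore
$$
\Omega(\ee+\tau\hh)=\exp(\ee/\tau)\,\Omega(\tau\hh)
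=\sum_{k,m\ge0}\tau^{m-k}\,\frac{\ee^kv_m}{k!}.
$$
The left side is a polynomial in $\tau$, and $\ee^kv_m$ has degree $k$.
It follows that $\ee^kv_m=0$ for $k>m$, that is, $v_m\in J^m(E)$.
Setting $\tau=0$, we see that the component of $\Omega(\ee)$ of degree
$k$ is $\ee^kv_k/k!\in\ee^kJ^k(E)$.

Project this component to $L_r$, and let the $a_{j,c,d}$ vary. By (a)
and Lemma~\ref{lem:indep}, the resulting vectors span a subspace of
$\ee^kJ^k(L_r)$ whose dimension is at least the number of codes of type
$r$ and degree $k$. By \eqref{eq:codes}, this means that
$$
\ga_\mu(L_r)\ge[e_{r_1}\cdots e_{r_n}]_\mu\qquad\text{coefficientwise}.
$$
At $t=1$ both sides equal $\dim(L_r)_\mu$, since $P_\mu(x;1)=m_\mu$.
Hence they are equal.
\end{proof}

\subsection{Schur $Q$-functions and alternants}

For $f\in\Z[x_1,\ldots,x_m]$ put $A(f)=\sum_{w\in\mf S_m}\sgn(w)w(f)$,
and let $\rho=(m-1,\ldots,1,0)$. Define a linear map $\pi$ from
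polynomials to symmetric functions by
$\pi(x^\beta)=\det(h_{\beta_i-i+j})$. Appending zeros to $\beta$ does
not change this determinant. By \cite[I, \S3]{Mac}, $\pi(f)$ is a
combination of the $s_\la$ with $\ell(\la)\le m$, and its value in $m$
variables is $A(x^\rho f)/A(x^\rho)$.

\begin{lem}\label{lem:product}
We have $Q_\xi=\pi(F_\xi)$, where
$F_\xi=\prod_{(i,j)\in\xi^*}(x_i+x_j)$.
\end{lem}

\begin{proof}
We use induction on $\ell(\xi)$, the empty partition being trivial. Let
$m=\xi_1$ and $\eta=(\xi_2,\xi_3,\ldots)$, so that
$$
F_\xi=2x_1\prod_{j=2}^m(x_1+x_j)\cdot F_\eta(x_2,\ldots,x_m).
$$
If $s_\la$ occurs in $Q_\xi=\omega Q_\xi$, then $\la'\le\xi$, so
$\ell(\la)\le m$. It therefore suffices to compare the two sides in $m$
variables. Group the terms of $A(x^\rho F_\xi)/A(x^\rho)$ by the value
$k=w(1)$, and use $\pi(F_\eta)=Q_\eta$. The result is the right side of
\eqref{eq:row}.
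\end{proof}

Call a set $D$ of pairs $(i,j)$ with $1\le i<j\le m$ an \emph{ideal}
if, along with $(i,j)$, it contains every such pair $(i',j')$ with
$i'\le i$ and $j'\le j$. We view $D$ both as a diagram and as a graph
on $[m]$.

\begin{lem}\label{lem:alt}
Let $D$ be an ideal, let $\alpha_1\ge\cdots\ge\alpha_m\ge0$, and put
$f=x^\alpha\prod_{(i,j)\in D}(x_i+x_j)$. Then $A(f)$ is a non-negative
integer combination of the $A(x^{\la+\rho})$, with $\la$ a partition.
\end{lem}

\begin{proof}
We use induction on $|D|$. Recall that $A$ kills every polynomial that
is symmetric in two of the variables. This settles the case
$D=\emptyset$.

Call $k$ \emph{free} if $k=1$ or $\alpha_{k-1}>\alpha_k$. In that case
$x_kx^\alpha$ still has weakly decreasing exponents. Let $i$ be the
largest free index of a nonempty row of $D$, and let $(i,j)$ be the
last cell of that row. Thus $\alpha_i=\alpha_{i+1}$ if row $i+1$ is
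nonempty.

If $(i+1,j)\in D$, then rows $i$ and $i+1$ end in the same column. So
$f$ is symmetric in $x_i,x_{i+1}$, and $A(f)=0$.

Otherwise $D\setminus\{(i,j)\}$ is an ideal. Write $f=x_ig+x_jg$. The
induction hypothesis applies to $x_ig$. If $j$ is free, it also applies
to $x_jg$, and we are done. If not, then $\alpha_{j-1}=\alpha_j$, and
there are two cases.
\begin{itemize}
\item If $(i+1,j-1)\in D$, then rows $i$ and $i+1$ of
$D\setminus\{(i,j)\}$ end in the same column. So $x_jg$ is symmetric in
$x_i,x_{i+1}$, and $A(f)=A(x_ig)$.
\item If $(i+1,j-1)\notin D$, then apart from each other the vertices
$j-1$ and $j$ have the same neighbors in $D$, namely the vertices
$k\le i$. So $f$ is symmetric in $x_{j-1},x_j$, and $A(f)=0$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:schur}
We have $2^{-\ell(\xi)}Q_\xi=\sum_\la g_{\xi\la}s_\la$ with all
$g_{\xi\la}\in\Z_{\ge0}$.
\end{prop}

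\begin{proof}
The diagonal cells of $\xi^*$ contribute
$2^{\ell(\xi)}x_1\cdots x_{\ell(\xi)}$ to $F_\xi$, and the other cells
form an ideal. Combine Lemma~\ref{lem:product} with
Lemma~\ref{lem:alt} for $m=\xi_1$ and $\alpha=\rho+(1^{\ell(\xi)})$.
\end{proof}

\subsection{Properties of spin Kostka polynomials}

\begin{proof}[Proof of Theorem A]
Parts (1) and (4) follow from \eqref{eq:special} and the
unitriangularity of the $P_\mu(x;t)$. Part (3) follows from
Propositions~\ref{prop:filt} and \ref{prop:schur}, since
$2^{-\ell(\xi)}K^-_{\xi\mu}(t)=\sum_\la g_{\xi\la}K_{\la\mu}(t)$.

(2) By unitriangularity, $2^{-\ell(\xi)}Q_\xi$ is $e_{\xi'}$ plus an
integer combination of the $e_{\nu'}$ with $\nu<\xi$. For these $\nu$
we have $n(\nu)>n(\xi)$. A code of type $\nu'$ has degree at most
$n(\mu)-\sum_j\binom{\nu'_j}2=n(\mu)-n(\nu)$, with equality exactly
when $I_j=[\nu'_j]$ for all $j$. By \eqref{eq:codes}, it remains to
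show that $([\xi'_1],[\xi'_2],\ldots)$ is a code for $\mu$.

This is the greedy step of the Gale-Ryser theorem, and it holds with
any partition $\la\ge\mu$ in place of $\xi$. Let $N_c(\mu)$ count the
cells of $\mu$ to the right of column $c$. For partitions of equal
size, $\mu\le\la$ means that $N_c(\mu)\le N_c(\la)$ for all $c$. Put
$k=\ell(\la)\le\ell(\mu)$. Then
$$
N_c(\mu^{[k]})=N_c(\mu)-\min(k,\mu'_{c+1})
=\max\big(N_c(\mu)-k,\ N_{c+1}(\mu)\big),
$$
and the same formula holds for $\la$. Hence $\mu^{[k]}\le\la^{[k]}$. As
$\la^{[k]}$ is $\la$ without its first column, we conclude by
induction.

(5) Let $G=\sum_\nu t^{n(\nu)}P_\nu(x;t)$, summed over all partitions.
By \eqref{eq:pieri2},
$$
\Big[G\prod_i(1+zx_i)\Big]_\mu
=t^{n(\mu)}\prod_{s=1}^{\ell(\mu)}(1+zt^{1-s}).
$$
Taking $z=-1$ shows that $G=\prod_i(1-x_i)^{-1}$. Taking $z=1$ then
gives the expansion of $\sum_rq_r$, which is (5).

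(6) Put $(t)_r=(1-t)\cdots(1-t^r)$. By \eqref{eq:pieri},
$[e_{r_1}\cdots e_{r_n}]_{(1^n)}=(t)_n/\prod_j(t)_{r_j}$. Since
$h_r(1,t,t^2,\ldots)=1/(t)_r$, linearity gives
$[f]_{(1^n)}=(t)_n\,(\omega f)(1,t,t^2,\ldots)$ for all $f$ of degree
$n$. Thus
$$
K^-_{\xi(1^n)}(t)=(t)_n\,Q_\xi(1,t,t^2,\ldots).
$$

Let $b_r=q_r(1,t,t^2,\ldots)$. The series $B(u)=\sum_rb_ru^r$ satisfies
$(1-u)B(u)=(1+u)B(tu)$, so $(1-t^r)b_r=(1+t^{r-1})b_{r-1}$. We claim
that for $r>s\ge0$ the function $Q_{(r,s)}$ specializes to
$b_rb_s(t^s-t^r)/(1-t^{r+s})$. This is clear for $s=0$. For $s>0$,
\eqref{eq:pf} gives
$q_rq_s-Q_{(r,s)}=q_{r+1}q_{s-1}+Q_{(r+1,s-1)}$. So by induction on $s$
the claim reduces to
$$
b_rb_s(1+t^r)(1-t^s)=b_{r+1}b_{s-1}(1-t^{r+1})(1+t^{s-1}),
$$
which follows from the recursion for $b_r$. Now apply \eqref{eq:pf},
and \eqref{eq:schurpf} with $y_i=(1-t^{\xi_i})/(1+t^{\xi_i})$. We
obtain
\begin{equation}\label{eq:principal}
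Q_\xi(1,t,t^2,\ldots)=\prod_{i=1}^{\ell(\xi)}\prod_{k=1}^{\xi_i}
\frac{1+t^{k-1}}{1-t^k}
\prod_{1\le i<j\le\ell(\xi)}t^{\xi_j}\,
\frac{1-t^{\xi_i-\xi_j}}{1-t^{\xi_i+\xi_j}}.
\end{equation}
The powers $t^{\xi_j}$ multiply to $t^{n(\xi)}$. By the description of
the hook lengths in Section~\ref{sec:basics}, the other factors
multiply to $\prod_{\xi^*}(1+t^{c_{ij}})/(1-t^{h^*_{ij}})$.
\end{proof}

\section{Spin Kostka polynomials and representation theory}\label{sec:B}

In this section we need the characters of the modules that appear in
Theorem~B. By Sergeev \cite{Se} and J\'ozefiak \cite{Jo}, $V(\xi)$ is a
polynomial $GL_n$-module of degree $n$, and
\begin{equation}\label{eq:chars}
\ch V(\xi)=\ch\big(\mathrm{res}_{\mf S_n}D^\xi\big)
=2^{-\frac{\ell(\xi)-\delta(\xi)}2}Q_\xi ,
\end{equation}
where the second $\ch$ is the Frobenius characteristic.

\subsection{The $q$-weight multiplicity}

\begin{proof}[Proof of Theorem B(2)]
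By definition $\ga^-_{\xi\mu}(t)=\ga_\mu(V(\xi))$, formed with the
regular nilpotent element $\ee$ of $\mf{gl}(n)=\mf q(n)_{\bar0}$. Apply
Proposition~\ref{prop:filt} and \eqref{eq:chars}.
\end{proof}

\subsection{The graded multiplicity}

Let $z_1,\ldots,z_n$ be the first Chern classes of the successive
quotients of the tautological flag. We use the following facts from
\cite{Sp,HS}: the map $\C[z_1,\ldots,z_n]\to H^\bullet(\mc B_\mu)$ is
surjective and $\mf S_n$-equivariant, and
$\dim H^\bullet(\mc B_\mu)=n!/\prod_i\mu_i!$.

\begin{lem}\label{lem:springer}
As $\mf S_n$-modules, $H^{2i}(\mc B_\mu)\cong Z_i^*$, where
$Z_i=\ee^kJ^k(U^{\otimes n})$ and $k=n(\mu)-i$.
\end{lem}

\begin{proof}
Pair polynomials with $U^{\otimes n}$ so that
$z_1^{s_1-1}\cdots z_n^{s_n-1}$ is dual to
$u_{s_1}\otimes\cdots\otimes u_{s_n}$. This gives an equivariant
surjection from the polynomials of degree $i$ onto $Z_i^*$. We show
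that it factors through $H^{2i}(\mc B_\mu)$. This suffices, because
$\sum_i\dim Z_i=\dim(U^{\otimes n})_\mu=\dim H^\bullet(\mc B_\mu)$.

Let $\Omega'$ be the component of $\Omega(\ee)$ in
$L_{(1^n)}=U^{\otimes n}$. Equality was obtained in the proof of
Proposition~\ref{prop:filt}, so the degree $k$ components of the
vectors $\Omega'$ span $Z_i$. For a polynomial $f$ of degree $i$,
regard $\langle f,\Omega'\rangle$ as a polynomial in the $a_{j,c,d}$.
Multiplication by $z_j$ is adjoint to $\ee$ acting on the $j$th tensor
factor. Hence the coefficient of $\prod_ja_{j,c_j,d_j}$ is
\begin{equation}\label{eq:coef}
\sum_\sigma\sgn(\sigma)\cdot\big(\text{coefficient of }
z_1^{i_1-1}\cdots z_n^{i_n-1}\text{ in }z^df\big),
\end{equation}
where $\sigma:j\mapsto(i_j,c_j)$ runs over the bijections from $[n]$ to
the cells of $\mu$ with the prescribed columns $c_j$.

The flags that refine the kernels of the powers of the nilpotent matrix
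form a subvariety $\mc F\subseteq\mc B_\mu$. It is the product of the
flag varieties of the spaces $\C^{\mu'_c}$. On the flag variety of
$\C^h$, integration extracts, up to a global sign, the alternating sum
of the coefficients of the permutations of $z_2z_3^2\cdots z_h^{h-1}$.
So \eqref{eq:coef} is either an empty sum or equal to
$\pm\int_{\mc F}w(z^df)$, where $w\in\mf S_n$ sorts the variables by
their columns $c_j$. If $f$ vanishes in $H^\bullet(\mc B_\mu)$, then so
does $w(z^df)$. Thus $\langle f,\Omega'\rangle=0$, and $f$ annihilates
$Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
By Schur-Weyl duality, $U^{\otimes n}=\bigoplus_\la S^\la\otimes
L(\la)$, where the $S^\la$ are the Specht modules. These are self-dual.
So Lemma~\ref{lem:springer} and Proposition~\ref{prop:filt} give
$$
\sum_it^{n(\mu)-i}\dim\Hom_{\mf S_n}\big(H^{2i}(\mc B_\mu),M\big)
=[\ch M]_\mu
$$
for $M=S^\la$, and hence for every finite dimensional $\mf S_n$-module
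$M$. Take $M=\mathrm{res}_{\mf S_n}D^\xi$. By Frobenius reciprocity and
the semisimplicity of $\HC$, the left side is
$t^{n(\mu)}C^-_{\xi\mu}(t^{-1})$. The right side is given by
\eqref{eq:chars}.
\end{proof}

\subsection{An example}

We close by following the two positivity arguments in a small case.

\begin{example}
Let $\xi=(3,1)$, so that $F_\xi=4x_1x_2(x_1+x_2)(x_1+x_3)$.
Lemma~\ref{lem:product} gives
$\frac14Q_\xi=s_{(3,1)}+s_{(2,2)}+s_{(2,1,1)}$, the fourth term being
$\pi(x_1x_2^2x_3)=0$.

Let $\mu=(2,2)$. Only $(3,1)$ and $(2,2)$ among these three partitions
dominate $\mu$, and each of their Schur functions occurs once in
$e_2e_1e_1$, whose other terms are $s_{(2,1,1)}$ and $s_{(1^4)}$ with
multiplicities. So $\frac14K^-_{\xi\mu}(t)=[e_2e_1e_1]_\mu$. The codes
of type $(2,1,1,0)$ are $(\{1,2\},\{2\},\{1\},\emptyset)$ and
$(\{1,2\},\{1\},\{1\},\emptyset)$, of degrees $0$ and $1$. Hence
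$K^-_{\xi\mu}(t)=4(1+t)$, in agreement with the table in \cite{WW2}.
\end{example}

\end{document}
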